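\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\C}{{\mathbb C}}
\newcommand{\T}{{\mathbb T}}
\newcommand{\F}{{\cal F}}
\newcommand{\cR}{{\cal R}}
\newcommand{\B}{B^1_1}
\newcommand{\bt}{\beta}
\newcommand{\ka}{\kappa}
\newcommand{\la}{\lambda}
\newcommand{\ep}{\varepsilon}
\newcommand{\iv}{^{-1}}
\newcommand{\iy}{\infty}
\newcommand{\wt}{\widetilde}
\renewcommand{\Re}{\operatorname{Re}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\im}{im}

\begin{document}

\title{A short proof of the asymptotic formula for Toeplitz + Hankel
determinants with jump discontinuities}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Basor and Ehrhardt on the
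determinants of $T_n(\phi)+H_n(\phi)$ for piecewise continuous $\phi$,
under the original hypotheses and with the explicit constant.
After multiplication by a suitable continuous function, the symbol equals
one outside short arcs around its jumps. The determinant then splits into
one factor for each arc, up to an error which is uniform in $n$ and
tends to zero with the length of the arcs. The proof needs neither the
Fisher--Hartwig theorem for Toeplitz matrices nor the stability theory of
Toeplitz + Hankel operators.
\end{abstract}

\section{Introduction}

Determinants of Toeplitz + Hankel matrices occur in random matrix theory
as averages over the orthogonal and symplectic groups \cite{BR}, and
symbols with jumps appear as soon as one counts eigenvalues in an arc.
For a bounded function $\phi$ on the unit circle $\T$ with Fourier
coefficients $\phi_k$, put
\[
T_n(\phi)=(\phi_{j-k})_{j,k=0}^{n-1},\qquad
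H_n(\phi)=(\phi_{j+k+1})_{j,k=0}^{n-1},\qquad
M_n(\phi)=T_n(\phi)+H_n(\phi).
\]
Basor and Ehrhardt \cite{BE01} found the asymptotics of $\det M_n(\phi)$
for the symbols
\begin{equation}\label{phi}
\phi(e^{i\theta})=b(e^{i\theta})\,t_{\bt_+}(e^{i\theta})\,
t_{\bt_-}(e^{i(\theta-\pi)})\prod_{r=1}^R t_{\bt_r}(e^{i(\theta-\theta_r)}),
\end{equation}
which need not be even. Here $t_\bt(e^{i\theta})=e^{i\bt(\theta-\pi)}$ for
$0<\theta<2\pi$, and the hypotheses are as follows.
\begin{itemize}
\item[(i)] The function $b$ lies in the Besov class $\B$, has no zeros, and
has winding number zero.
\item[(ii)] The numbers $\theta_1,\dots,\theta_R\in(-\pi,0)\cup(0,\pi)$ are
distinct, and $\theta_r+\theta_s\ne0$ for all $r,s$.
\item[(iii)] $-1/2<\Re\bt_+<1/4$, $\;-1/4<\Re\bt_-<1/2$, and
$|\Re\bt_r|<1/2$ for $1\le r\le R$.
\end{itemize}
To state their result, let $v=\log b$,
$b_\pm(z)=\exp\sum_{k\ge1}v_{\pm k}z^{\pm k}$, and
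\[
G[b]=e^{v_0},\qquad E[b]=\exp\sum_{k\ge1}kv_kv_{-k},\qquad
F[b]=\Big(\frac{b_+(1)}{b_+(-1)}\Big)^{1/2}
\exp\Big(-\frac12\sum_{k\ge1}kv_k^2\Big).
\]
Powers of $b_\pm$ are formed with the logarithms given by these series, and
all other powers are principal. With $G(\cdot)$ denoting the Barnes
function, the formula is
\begin{equation}\label{main}
\det M_n(\phi)\sim G[b]^n\,n^{\Omega_M}E_M,\qquad n\to\iy,
\end{equation}
where
\begin{equation}\label{Om}
\Omega_M=-\frac{3\bt_+^2}{2}-\frac{\bt_+}{2}-\frac{3\bt_-^2}{2}
+\frac{\bt_-}{2}-\sum_{r=1}^R\bt_r^2
\end{equation}
and
\begin{align}
E_M={}&E[b]F[b]\;b_+(1)^{2\bt_+}b_-(1)^{-\bt_+}\,
b_+(-1)^{2\bt_-}b_-(-1)^{-\bt_-}\,2^{3\bt_+\bt_-}\notag\\
&\times\prod_{\pm}G(1+\bt_\pm)G(1-\bt_\pm)\,
\frac{G(1\mp\frac12-\bt_\pm)}{G(1\mp\frac12)}\,
(2\pi)^{\bt_\pm/2}\,2^{3\bt_\pm^2/2}\notag\\
&\times\prod_{r=1}^RG(1+\bt_r)G(1-\bt_r)\,
(1-e^{-i\theta_r})^{(\bt_r^2+\bt_r)/2}(1+e^{-i\theta_r})^{(\bt_r^2-\bt_r)/2}
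\notag\\
&\times\prod_{r=1}^R b_+(e^{i\theta_r})^{\bt_r}b_-(e^{i\theta_r})^{-\bt_r}
b_+(e^{-i\theta_r})^{\bt_r}
\prod_\pm(1\mp e^{-i\theta_r})^{2\bt_\pm\bt_r}
(1\mp e^{i\theta_r})^{\bt_\pm\bt_r}\notag\\
&\times\prod_{1\le s<r\le R}(1-e^{i(\theta_s-\theta_r)})^{\bt_r\bt_s}
(1-e^{i(\theta_r-\theta_s)})^{\bt_r\bt_s}
(1-e^{-i(\theta_r+\theta_s)})^{\bt_r\bt_s}.\label{EM}
\end{align}

The corresponding result for $\det T_n(\phi)$ is a case of the
Fisher--Hartwig conjecture \cite{FH}, proved by localization in
\cite{B79,Bo}; see also \cite{BH}. The proof of (\ref{main}) in \cite{BE01}
takes that result as known. It also takes from \cite{BE99} the criteria for
the invertibility of Toeplitz + Hankel operators, for the stability of their
finite sections, and for their stability under smoothing of the symbol. It
then establishes a Szeg\H o theorem for $M_n(b)$, a limit theorem for
$\det M_n/\det T_n$, and a localization theorem, whose constants are operator
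determinants that have to be evaluated by approximation. Later work treats
even symbols \cite{BE02,DIK} and symbols with an even singular part
\cite{BE17}. These results do not cover (\ref{phi}), and we know of no second
proof of (\ref{main}).

The proof given here rests on one observation. Divide the determinant by a
damped form of the expression which the Szeg\H o theorem would predict for it.
Asymptotically, the quotient does not change when the symbol is multiplied by
$e^h$ with $h\in\B$. We may therefore replace $\phi$ by a symbol with the same
jumps which equals one outside arcs of length $2\ep$. For such a symbol the
arcs interact only through an operator of trace norm $O(\ep)$, uniformly in
$n$. The same estimate reduces stability to the case of a single arc, where
it comes from the positivity of a matrix of Hilbert type. All constants in
(\ref{EM}), apart from those of the single jumps, are then read off from the
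Szeg\H o expression. As outside input we use only standard facts about $\B$,
trace class operators and the Barnes function, together with Vitali's theorem
and Cauchy's determinant.

Several ingredients have appeared before. From \cite{BE01} we take the
product rules (\ref{prod}), the smoothed jump, the differentiation with
respect to an exponent, and the observation that a single jump at $\pm1$
leads to a Cauchy determinant. The comparison of $T_n(e^h)$ with $e^{T_n(h)}$
is due to Ehrhardt \cite{Eh}. Theorem \ref{t.smooth} is a relative Szeg\H o
theorem of the kind studied for positive measures by Duits and Kozhan
\cite{DK}, and the use of a uniform bound together with analyticity follows
that paper and \cite{BD}. Bradinoff and Duits \cite{BrD} divide Toeplitz
determinants by a truncated Szeg\H o expression in order to obtain bounds.
Proving stability through the numerical range is classical for Toeplitz
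matrices \cite{BS}. What we have not seen elsewhere is the shrinking of the
arcs, and the elementary stability argument at $\pm1$.

Section \ref{s.pre} fixes the notation and lists the facts that we quote.
Section \ref{s.smooth} deals with factors $e^h$. In Section \ref{s.local} the
jumps are confined to short arcs and separated. Section \ref{s.main} treats a
single jump and completes the proof of (\ref{main}).

\section{Operator theoretic preliminaries}\label{s.pre}

We work in $L^2=L^2(\T)$ with normalized measure, and identify a bounded
function with the operator of multiplication by it. Let $P$ and $P_n$ be the
orthogonal projections onto $H^2$ and onto the span of $1,z,\dots,z^{n-1}$,
and let $Q_n=P-P_n$. Put $\wt\phi(z)=\phi(1/z)$ and $(Jx)(z)=z\iv x(1/z)$.
Then $J$ is a unitary involution with $JPJ=I-P$ and $J\phi=\wt\phi J$. The
Toeplitz and Hankel operators on $H^2$ are $T(\phi)=P\phi P$ and
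$H(\phi)=P\phi JP$.

Toeplitz and Toeplitz + Hankel matrices will be handled together. For
$\ka\in\{0,1\}$ let
\[
A^\ka(\phi)=T(\phi)+\ka H(\phi),\qquad K_n^\ka=(I+\ka J)P_n,\qquad
A_n^\ka(\phi)=P_n\phi K_n^\ka ,
\]
where the last operator acts on $\im P_n$. Thus $A_n^0=T_n$ and $A_n^1=M_n$.
We call a sequence of matrices \emph{stable} if all its members are invertible
and the inverses are uniformly bounded. For $k\ge1$ we have
\begin{equation}\label{prod}
A^\ka(z^{-k}\phi)=T(z^{-k})A^\ka(\phi),\qquad
A^\ka\big(\phi\,(z^k+\ka z^{-k})\big)=A^\ka(\phi)A^\ka(z^k+\ka z^{-k}).
\end{equation}
The first identity holds because $Pz^{-k}(I-P)=0$. For the second, note that
multiplication by $z^k+\ka z^{-k}$ preserves the space $(I+\ka J)H^2$, and
that $y=(I+\ka J)Py$ for every $y$ in this space.

The trace norm is denoted by $\|\cdot\|_1$. We use the estimate
$|\det(I+X)-1|\le e^{\|X\|_1}-1$ and, for $X$ of finite rank, the identities
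\begin{equation}\label{XY}
\det(I+YX)=\det(I+XY),\qquad (I+YX)\iv=I-Y(I+XY)\iv X,
\end{equation}
the second whenever $I+XY$ is invertible.

The following properties of the Besov class are standard; see \cite{Pe} and
\cite[Chapter 10]{BS}. A function $h$ belongs to $\B$ if and only if $H(h)$
and $H(\wt h)$ are trace class, and
\[
\|h\|_B=|h_0|+\|H(h)\|_1+\|H(\wt h)\|_1
\]
is an equivalent norm on $\B$. The trigonometric polynomials are dense in
$\B$, and $\sum|h_k|\le C\|h\|_B$. A function $b$ satisfying (i) has a
logarithm in $\B$.

We note three consequences. First, $|kh_k|\le\|h\|_B$, since
$kh_k=\tr H(h)H(z^k)$ for $k\ge1$. Second, a continuous and piecewise smooth
function lies in $\B$. Indeed, its coefficients are $O(k^{-2})$, so the
norms of the rows of both Hankel matrices are summable. Third,
\begin{equation}\label{leak}
\|P_nh(I-P_n)\|_1\le\|h\|_B,
\end{equation}
because $P_nh(I-P)=P_nH(h)J$ and $P_nhQ_n=P_nz^nJH(\wt h)Pz^{-n}$.

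Finally, we have $t_\bt=e^{\bt s}$ with the sawtooth function
\[
s(z)=\log(1-z)-\log(1-1/z),\qquad s_0=0,\qquad s_k=-1/k\quad(k\ne0).
\]
Let $\F$ be the set of finite sums $f(z)=h(z)+\sum_j\bt_js(z/\tau_j)$, where
$h\in\B$, the points $\tau_j\in\T$ are distinct, and $|\Re\bt_j|<1/2$. If
$f\in\F$, then $\wt f\in\F$, and both $f$ and the sequence $kf_k$ are
bounded. Moreover, $\phi=e^f$ factors as
\begin{equation}\label{WH}
\phi=e^{f_0}\phi_-\phi_+,\qquad
\phi_\pm=\exp\sum_{k\ge1}f_{\pm k}z^{\pm k},\qquad
\phi_+,\phi_+\iv\in H^2,\quad\phi_-,\phi_-\iv\in\overline{H^2}.
\end{equation}
In fact, $\phi_+$ and $\phi_-$ equal $\prod_j(1-z/\tau_j)^{\bt_j}$ and
$\prod_j(1-\tau_j/z)^{-\bt_j}$ up to factors which are invertible in
$H^\iy$ and $\overline{H^\iy}$, respectively.

\section{The limit theorem for smooth factors}\label{s.smooth}

For $f\in\F$ and $\rho=\rho_n=1-1/n$ we define the damped Szeg\H o expression
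and the normalized determinant by
\begin{align*}
S_n^\ka(f)&=nf_0+\sum_{k\ge1}\rho^kk\Big(f_kf_{-k}-\frac\ka2f_k^2\Big)
+\ka\sum_{k\ge1\ {\rm odd}}\rho^kf_k,\\
\Delta_n^\ka(f)&=e^{-S_n^\ka(f)}\det A_n^\ka(e^f).
\end{align*}
We are going to show that the asymptotics of $\Delta_n^\ka(f)$ is not affected
by adding an element of $\B$ to $f$. The coefficients of $f$ enter through the
following computation in the lower right corner of the matrix.

\begin{lemma}\label{l.edge}
Let $f\in\F$, $\phi=e^f$, $\psi\in L^\iy$ and $A=T(\phi)+H(\psi)$. If
$A_n=P_nAP_n$ is stable, then for each $k\ge1$
\[
\tr\big(A_n\iv P_nAQ_nz^kP_n\big)\to kf_{-k},\qquad
\tr\big(P_nz^{-k}Q_nAP_nA_n\iv\big)\to kf_k .
\]
\end{lemma}

\begin{proof}
The transpose of $A$ is $T(\wt\phi)+H(\psi)$, so the second limit follows from
the first. For $n\ge k$ the first trace is the sum, over $0\le j<k$, of the
coefficient of $z^{n+j-k}$ in $x=A_n\iv P_nAz^{n+j}$.

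Fix $j$. Let $p$ be the polynomial $P(z^j\phi_-)$, and put
\[
q=z^j-p/\phi_-=\phi_-\iv\sum_{l>j}[\phi_-]_{-l}\,z^{j-l}.
\]
By (\ref{WH}), $q$ lies in $L^2$ and contains only negative powers of $z$.
Hence
\[
y:=z^{n+j}-P_n(z^nq)=P(z^np/\phi_-)=z^np/\phi_-+o(1)
\]
in $L^2$, and therefore
\[
A_n\big(x-P_n(z^nq)\big)=P_nAy
=e^{f_0}P_n(z^np\,\phi_+)+P_n\big(z^{-n}\psi J(p/\phi_-)\big)+o(1).
\]
The first term on the right is zero. The second tends to zero because
$\psi J(p/\phi_-)$ is a fixed element of $L^2$. Stability now gives
$x=P_n(z^nq)+o(1)$. So the trace converges to
\[
\sum_{j=0}^{k-1}\sum_{l=j+1}^k[\phi_-]_{-l}[\phi_-\iv]_{l-k}
=\sum_{l=1}^kl\,[\phi_-]_{-l}[\phi_-\iv]_{l-k}.
\]
This is the coefficient of $z^{-k}$ in the expansion of $-z\phi_-'/\phi_-$ at
infinity, which is $kf_{-k}$.
\end{proof}

In the rest of this section $\ka$ is fixed and omitted from the notation.

\begin{lemma}\label{l.trace}
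Let $f\in\F$ and $\phi=e^f$, and suppose that $A_n(\phi)$ is stable. For
$h\in\B$, the numbers $L_n(f,h)=\tr\big(A_n(\phi)\iv A_n(h\phi)\big)-nh_0$
satisfy
\begin{equation}\label{Lbd}
|L_n(f,h)|\le2\|\phi\|_\iy\|A_n(\phi)\iv\|\,\|h\|_B
\end{equation}
and converge to
\[
L(f,h)=\sum_{k\ge1}k\,(h_kf_{-k}+h_{-k}f_k-\ka h_kf_k)
+\ka\sum_{k\ge1\ {\rm odd}}h_k .
\]
\end{lemma}

\begin{proof}
Write $A=A(\phi)$ and $A_n=A_n(\phi)$. Since
$A_n(h\phi)=T_n(h)A_n+P_nh(I-P_n)\phi K_n$, the bound follows from
(\ref{leak}). The functional $L(f,\cdot)$ is also continuous on $\B$. By
density it is enough to prove the convergence for $h=1$, which is trivial, and
for $h=z^{-k}$ and $h=z^k+\ka z^{-k}$. In these two cases (\ref{prod}) gives,
for $n\ge k$,
\[
A_n(h\phi)=T_n(h)A_n+P_nz^{-k}Q_nAP_n\quad\mbox{and}\quad
A_n(h\phi)=A_nA_n(h)+P_nAQ_nz^kP_n,
\]
respectively. In the first case $\tr T_n(h)=0$. In the second,
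$\tr A_n(h)=\ka\tr H_n(z^k)$, which is $\ka$ for odd $k$ and zero for even $k$.
Lemma \ref{l.edge} supplies the remaining terms $kf_k$ and $kf_{-k}$.
\end{proof}

\begin{theorem}\label{t.smooth}
Let $f\in\F$, and suppose that $A_n(e^f)$ is stable. Then
$\Delta_n(f+h)/\Delta_n(f)\to1$ for every $h\in\B$.
\end{theorem}

\begin{proof}
Let $\phi=e^f$. By dominated convergence,
$S_n(f+\la h)-S_n(f)-n\la h_0$ tends to the polynomial
$\Sigma(\la)=\int_0^\la L(f+th,h)\,dt$. We must therefore show that the entire
functions
\[
F_n(\la)=e^{-n\la h_0}\det A_n(e^{\la h}\phi)/\det A_n(\phi)
\]
converge to $e^{\Sigma(\la)}$ at $\la=1$.

For small $|\la|$ the matrices $A_n(e^{\la h}\phi)$ are small perturbations of
$A_n(\phi)$, so their inverses are bounded uniformly in $n$ and $\la$. By Lemma
\ref{l.trace}, $F_n'(\la)/F_n(\la)=L_n(f+\la h,h)$ converges boundedly to
$\Sigma'(\la)$. As $F_n(0)=1$, we get $F_n\to e^\Sigma$ near the origin.

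For arbitrary $\la$, differentiation with respect to $\la$ shows that
\[
e^{-\la T_n(h)}P_ne^{\la h}=P_n+C_n(\la),\qquad
C_n(\la)=\int_0^\la e^{-tT_n(h)}P_nh(I-P_n)e^{th}\,dt .
\]
Multiply on the right by $\phi K_nA_n(\phi)\iv$ and take determinants. Since
$\tr T_n(h)=nh_0$, the result is
\[
F_n(\la)=\det\big(P_n+C_n(\la)\phi K_nA_n(\phi)\iv\big).
\]
By (\ref{leak}), $\|C_n(\la)\|_1\le|\la|e^{2|\la|\|h\|_\iy}\|h\|_B$. Thus the
$F_n$ are uniformly bounded on compact sets, and by Vitali's theorem they
converge to $e^\Sigma$ on all of $\C$.
\end{proof}

The case $f=0$ is the strong Szeg\H o theorem for $T_n(b)$ and $M_n(b)$.
Note that no stability is assumed for the perturbed symbol $e^{f+h}$.

\section{Jumps on short arcs and the localization theorem}\label{s.local}

We index the jumps of (\ref{phi}) by $\cR=\{+,-,1,\dots,R\}$ and put
\[
\tau_\pm=\pm1,\quad\ka_\pm=1,\qquad\quad
\tau_r=e^{i\theta_r},\quad\ka_r=0\quad(1\le r\le R).
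\]
Let $\sigma_r=\ka_r\tau_r\in\{1,-1,0\}$ and $s^{(r)}(z)=s(z/\tau_r)$. Then
$\phi=e^f$ with
\begin{equation}\label{f}
f=v+\sum_{r\in\cR}\bt_rs^{(r)}\in\F .
\end{equation}
Condition (ii) says that the $\tau_r$ are distinct and that $\tau_r\tau_{r'}=1$
only for $r=r'=\pm$. Condition (iii) says that $|\Re\bt_r|<1/2$ and
$\sigma_r\Re\bt_r<1/4$ for all $r\in\cR$. Conjugation by the diagonal matrix
with entries $\tau_r^j$ shows that, for bounded $a$,
\begin{equation}\label{rot}
A_n^{\ka_r}\big(a(z/\tau_r)\big)\ \mbox{ is unitarily equivalent to }\
T_n(a)+\sigma_rH_n(a).
\end{equation}

We first construct a jump which lives on a short arc and is stable uniformly
in the length of the arc. From the formulas
\[
\Re\tan(x+iy)=\frac{\sin2x}{\cosh2y+\cos2x},\qquad
|\tan(x+iy)|^2=\frac{\cosh2y-\cos2x}{\cosh2y+\cos2x}
\]
we see that, in the strip $|\Re\bt|<1/2$,
\begin{equation}\label{tan}
|\tan\pi\bt|<1\ \mbox{ if }|\Re\bt|<1/4,\qquad
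\operatorname{sgn}\Re\tan\pi\bt=\operatorname{sgn}\Re\bt .
\end{equation}

\begin{lemma}\label{l.model}
For each $0<\ep<1$ there is a function $u=u_\ep$ on $\T$ with the following
properties.
\begin{itemize}
\item[(a)] The function $u(e^{i\theta})$ takes values in the segment $[-i,i]$,
vanishes for $\ep\le|\theta|\le\pi$, and is smooth apart from a jump at
$\theta=0$, with one-sided derivatives of all orders. Its limits as
$\theta\to\pm0$ are $\mp i$.
\item[(b)] Let $\sigma\in\{1,-1,0\}$, $|\Re\bt|<1/2$, $\sigma\Re\bt<1/4$ and
$c=\tan\pi\bt$. Then the matrices $I+c\,(T_n(u)+\sigma H_n(u))$ have inverses
which are bounded uniformly in $n$ and in all sufficiently small $\ep$.
\end{itemize}
\end{lemma}

\begin{proof}
For $0<\mu<1$ consider the odd function
\[
w(z)=\frac{2i}{\pi}\big(\arg(1-z)-\arg(1-\mu z)\big),\qquad
w_k=-\frac1\pi\int_\mu^1t^{k-1}\,dt\quad(k\ge1).
\]
The two arguments have the same sign and modulus at most $\pi/2$, so $w$ takes
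values in $[-i,i]$. As $\mu\to1$, $w$ tends to zero uniformly away from
$z=1$. Let $u$ be the product of $w$ and a smooth cutoff with values in
$[0,1]$ which is one for $|\theta|\le\ep/2$ and zero for $|\theta|\ge\ep$.
Choose $\mu$ so close to $1$ that $\|u-w\|_\iy\le\ep$. Then (a) holds.

The matrix $B=T_n(w)+\sigma H_n(w)$ has two properties. The first is
$\|B\|\le1$, which is clear for $\sigma=0$. For $\sigma=\pm1$ and $x\in H^2$,
the function $y=w\,(x+\sigma Jx)$ satisfies $Jy=-\sigma y$ because $w$ is odd.
Hence
\[
\|Py\|^2=\tfrac12\|y\|^2\le\tfrac12\|x+\sigma Jx\|^2=\|x\|^2 .
\]
The second is that $\frac12(B+B^*)=\sigma H_n(w)$ with $H_n(w)\le0$. Indeed,
$T_n(w)$ is skew-adjoint since $w$ is imaginary, and $-\pi H_n(w)$ is the Gram
matrix of $1,t,\dots,t^{n-1}$ in $L^2(\mu,1)$.

Now use (\ref{tan}). If $|\Re\bt|<1/4$, then
$\|(I+cB)x\|\ge(1-|c|)\|x\|$ with $|c|<1$. Otherwise $\Re c\ne0$ and
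$\sigma\Re c\le0$. In this case $\Re\langle Bx,x\rangle$ is zero or has the
sign of $\Re c\iv$, so
\[
|\langle(c\iv I+B)x,x\rangle|\ge|\Re c\iv|\,\|x\|^2 .
\]
In both cases $\|(I+cB)\iv\|$ is bounded by a constant depending only on
$\bt$. Replacing $w$ by $u$ changes $B$ by at most $2\ep$ in norm, and (b)
follows.
\end{proof}

The next estimate says that distinct short arcs hardly interact.

\begin{lemma}\label{l.arcs}
Let $\chi$ and $\chi'$ be the characteristic functions of the arcs of length
$2\ep$ centered at points $\tau,\tau'\in\T$. If $d=|\tau-\tau'|\ge3\ep$, then
$\|\chi P_n\chi'\|_1\le2\ep/d$ for all $n$.
\end{lemma}

\begin{proof}
The kernel of $P_n$ is $(1-z^n\zeta^{-n})\,\zeta/(\zeta-z)$. So the trace norm
in question is at most twice that of the operator with kernel
\[
\frac{\chi(z)\chi'(\zeta)}{\zeta-z}
=\sum_{m\ge0}\chi(z)(z-\tau)^m\cdot\frac{\chi'(\zeta)}{(\zeta-\tau)^{m+1}} .
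\]
On the two arcs, $|z-\tau|\le d/3$ and $|\zeta-\tau|\ge2d/3$. The $m$th term
has rank one and norm at most $2^{-m}\frac{3}{2d}\cdot\frac\ep\pi$. Summing
over $m$ gives the assertion.
\end{proof}

\begin{theorem}\label{t.local}
Assume (i)--(iii), and let $f$ be given by (\ref{f}). Then
\[
\Delta_n^1(f)\sim\prod_{r\in\cR}\Delta_n^{\ka_r}(\bt_rs^{(r)}),
\qquad n\to\iy .
\]
\end{theorem}

\begin{proof}
Let $\ep$ be small. All $O$-terms in this proof are uniform in $n$ and $\ep$.
Let $\chi^{(r)}$ be the characteristic function of the arc of length $2\ep$
centered at $\tau_r$, and put
\[
a^{(r)}(z)=\tan(\pi\bt_r)\,u(z/\tau_r),\qquad g^{(r)}=\log(1+a^{(r)}).
\]
Denote by $\chi$, $a$ and $g$ the sums of these functions over $r\in\cR$. The
arcs are disjoint, so $e^g=1+a$.

\emph{The new symbol has the right jumps.} The values of $1+a^{(r)}$ lie on the
segment with endpoints $1\pm i\tan\pi\bt_r$. This segment contains $1$, and by
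(\ref{tan}) it does not contain $0$. It therefore misses $(-\iy,0]$, and the
principal logarithm $g^{(r)}$ is $O(1)$ and piecewise smooth. Its jump at
$\tau_r$ is
\[
\log(1-i\tan\pi\bt_r)-\log(1+i\tan\pi\bt_r)=-2\pi i\bt_r,
\]
since the two sides have the same exponential, are continuous in the strip
$|\Re\bt_r|<1/2$, and vanish at $\bt_r=0$. This is also the jump of
$\bt_rs^{(r)}$. Consequently,
\begin{equation}\label{same}
g^{(r)}-\bt_rs^{(r)}\in\B\quad(r\in\cR),\qquad\quad g-f\in\B .
\end{equation}

\emph{The determinant splits.} We have $M_n(1+a)=P_n+(P_n\chi)(aK_n^1)$. By
(\ref{XY}) we may work instead with the operator $I+aK_n^1\chi$ on $L^2$.
Write
\[
I+aK_n^1\chi=D_n+E_n,\qquad D_n=I+\sum_{r}a^{(r)}K_n^{\ka_r}\chi^{(r)},
\]
so that
\[
E_n=\sum_{r\ne r'}a^{(r)}P_n\chi^{(r')}
+\sum_{\tau_r\tau_{r'}\ne1}a^{(r)}JP_n\chi^{(r')} .
\]
Since $\chi^{(r)}J=J\wt\chi^{(r)}$ and $\wt\chi^{(r)}$ belongs to the arc
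centered at $1/\tau_r$, Lemma \ref{l.arcs} applies to every term. It gives
$\|E_n\|_1=O(\ep)$.

The operator $D_n$ is a direct sum, with one block for each arc and the
identity on the rest of the circle. By (\ref{rot}) and Lemma \ref{l.model}(b),
the matrices $A_n^{\ka_r}(1+a^{(r)})$ have inverses of norm $O(1)$. Applying
(\ref{XY}) to each block, we find that $\|D_n\iv\|=O(1)$ and that $\det D_n$ is
the product of the determinants of these matrices. Thus, for small $\ep$, the
operators $D_n+E_n$ have uniformly bounded inverses. By (\ref{XY}) once more,
$M_n(e^g)$ is stable and
\begin{equation}\label{split}
\det M_n(e^g)=(1+O(\ep))\prod_r\det A_n^{\ka_r}(e^{g^{(r)}}).
\end{equation}

\emph{The Szeg\H o expression splits.} Directly from the definition,
\begin{align}
S_n^1(g)-\sum_rS_n^{\ka_r}(g^{(r)})={}&
\sum_{r\ne r'}\sum_{k\ge1}\rho^kk\,g^{(r)}_kg^{(r')}_{-k}
-\frac12\sum_{\tau_r\tau_{r'}\ne1}\sum_{k\ge1}\rho^kk\,g^{(r)}_kg^{(r')}_k
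\notag\\
&+\sum_{r=1}^R\,\sum_{k\ge1\ {\rm odd}}\rho^kg^{(r)}_k .\label{cross}
\end{align}
The first two series in $k$ are the integrals of $g^{(r)}(z)g^{(r')}(\zeta)$
against $\rho\xi/(1-\rho\xi)^2$, where $\xi=\zeta/z$ and $\xi=1/(z\zeta)$,
respectively. The third is the integral of $g^{(r)}(z)$ against
$\rho z/(z^2-\rho^2)$. In each case the kernel is $O(1)$ on the arcs
concerned. Hence (\ref{cross}) is $O(\ep)$, and (\ref{split}) becomes
\[
\Delta_n^1(g)=(1+O(\ep))\prod_r\Delta_n^{\ka_r}(g^{(r)}).
\]

\emph{Conclusion.} Keep $\ep$ fixed. The sequences $M_n(e^g)$ and
$A_n^{\ka_r}(e^{g^{(r)}})$ are stable, so (\ref{same}) and Theorem
\ref{t.smooth} give $\Delta_n^1(f)\sim\Delta_n^1(g)$ and
$\Delta_n^{\ka_r}(\bt_rs^{(r)})\sim\Delta_n^{\ka_r}(g^{(r)})$. It follows that
\[
\limsup_{n\to\iy}\Big|\Delta_n^1(f)\Big/\prod_r\Delta_n^{\ka_r}(\bt_rs^{(r)})
-1\Big|=O(\ep).
\]
The left side does not depend on $\ep$, so it is zero.
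\end{proof}

\section{Single jumps and the main theorem}\label{s.main}

What remains is the symbol $t_\bt$. Its determinants are known
\cite{FH,BE01}, and we include a short derivation. We need the following
classical properties of the Barnes function \cite{Bar}: $G(1)=1$,
$G(1+z)=\Gamma(z)G(z)$, and
\begin{gather}
G(1+\bt)G(1-\bt)=e^{-(1+\gamma)\bt^2}\prod_{m\ge1}(1-\bt^2/m^2)^me^{\bt^2/m},
\label{G1}\\
\frac{G(1-2\bt)}{G(1-\bt)^2}=(2\pi)^\bt\,2^{2\bt^2}\,
\frac{G(\frac12-\bt)G(\frac32-\bt)}{G(\frac12)G(\frac32)},\label{G2}\\
\frac{G(N+\alpha+\bt)G(N+\alpha-\bt)}{G(N+\alpha)^2}\sim N^{\bt^2},
\qquad N\to\iy .\label{G3}
\end{gather}
Here $\gamma$ is Euler's constant. These are forms of the product
representation, the duplication formula and the asymptotic expansion, and
(\ref{G3}) is uniform for bounded $\alpha$ and $\bt$.

\begin{lemma}\label{l.cauchy}
If $|\Re\bt|<1/2$, then $\det T_n(t_\bt)\sim n^{-\bt^2}G(1+\bt)G(1-\bt)$ and
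\begin{equation}\label{q}
q_n^\pm:=\frac{\det(T_n(t_\bt)\pm H_n(t_\bt))}{\det T_n(t_\bt)}\sim
n^{-(\bt^2\pm\bt)/2}\,(2\pi)^{\bt/2}\,2^{3\bt^2/2}\,
\frac{G(1\mp\frac12-\bt)}{G(1\mp\frac12)} .
\end{equation}
\end{lemma}

\begin{proof}
We may assume that $\bt\ne0$. The $m$th Fourier coefficient of $t_\bt$ is
$\sin\pi\bt/(\pi(\bt-m))$. Put $x_j=j+\frac12$ and $y_j=x_j-\bt$. Apart from
the factor $\pi\iv\sin\pi\bt$, the $(j,k)$ entries of $T_n$, $T_n+H_n$ and
$T_n-H_n$ are
\[
\frac1{x_k-y_j},\qquad\frac{2y_j}{x_k^2-y_j^2},\qquad\frac{2x_k}{x_k^2-y_j^2}.
\]
Cauchy's formula reads
\[
\det\Big(\frac1{x_k-y_j}\Big)
=\frac{\prod_{j<k}(x_k-x_j)(y_j-y_k)}{\prod_{j,k}(x_k-y_j)} .
\]
Together with the product formula for the sine, it gives
\[
\det T_n(t_\bt)=\Big(\frac{\sin\pi\bt}{\pi\bt}\Big)^n
\prod_{m=1}^{n-1}\Big(1-\frac{\bt^2}{m^2}\Big)^{m-n}
=\prod_{m\ge1}\Big(1-\frac{\bt^2}{m^2}\Big)^{\min(m,n)} .
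\]
The factors with $m>n$ have a product tending to $e^{-\bt^2}$, so the first
assertion follows from (\ref{G1}).

Cauchy's formula for the numbers $x_k^2$ and $y_j^2$ gives
\[
q_n^+=\prod_j2y_j\cdot
\frac{\prod_{j<k}(x_j+x_k)(y_j+y_k)}{\prod_{j,k}(x_k+y_j)},
\]
and the same for $q_n^-$ with $2x_j$ in place of $2y_j$. Squaring completes the
products over $j<k$ to products over all $j,k$. In terms of
\[
\Pi(\alpha)=\prod_{j,k=0}^{n-1}(j+k+1+\alpha)
=\frac{G(2n+1+\alpha)G(1+\alpha)}{G(n+1+\alpha)^2}
\]
we obtain, by (\ref{G3}) and Stirling's formula,
\[
(q_n^\pm)^2=\frac{\Pi(0)\Pi(-2\bt)}{\Pi(-\bt)^2}
\Big(\prod_j\frac{y_j}{x_j}\Big)^{\pm1}
\sim\Big(\frac2n\Big)^{\bt^2}\frac{G(1-2\bt)}{G(1-\bt)^2}
\Big(\frac{n^{-\bt}\,\Gamma(\frac12)}{\Gamma(\frac12-\bt)}\Big)^{\pm1},
\]
locally uniformly in the strip. By (\ref{G2}) and $\Gamma(z)=G(1+z)/G(z)$, the
last expression is the square of the right side of (\ref{q}). The quotient of
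the two sides of (\ref{q}) is continuous in $\bt$ and equals one at $\bt=0$.
Its square tends to one uniformly on the segment from $0$ to $\bt$, and hence
so does the quotient itself.
\end{proof}

\begin{theorem}[Basor and Ehrhardt]\label{t.main}
Let $\phi$ be the function (\ref{phi}), and assume (i), (ii) and (iii). Then
\[
\det M_n(\phi)\sim G[b]^n\,n^{\Omega_M}E_M\qquad\mbox{as }n\to\iy,
\]
with $\Omega_M$ and $E_M$ given by (\ref{Om}) and (\ref{EM}).
\end{theorem}

\begin{proof}
By Theorem \ref{t.local} and (\ref{rot}),
\[
\det M_n(\phi)\sim\exp\Big(S_n^1(f)-\sum_rS_n^{\ka_r}(\bt_rs^{(r)})\Big)
\prod_r\det\big(T_n(t_{\bt_r})+\sigma_rH_n(t_{\bt_r})\big).
\]
By Lemma \ref{l.cauchy}, the last product contributes $n^{\Omega_M}$, the
second line of (\ref{EM}), and the Barnes functions in the third line.

To evaluate the exponential we use $s^{(r)}_k=-\tau_r^{-k}/k$. The terms
containing $v$ give
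\[
\exp\big(S_n^1(f)-S_n^1(f-v)\big)\sim G[b]^nE[b]F[b]
\prod_{r\in\cR}b_+(\tau_r)^{\bt_r}\,b_-(\tau_r)^{-\bt_r}\,b_+(1/\tau_r)^{\bt_r},
\]
and these are all the factors involving $b$ in (\ref{main}). The other terms
are given by the identity (\ref{cross}), with $\bt_rs^{(r)}$ in place of
$g^{(r)}$. Each series there is now logarithmic, and the exponential of their
sum converges to
\[
\prod_{r\ne r'}\Big(1-\frac{\tau_{r'}}{\tau_r}\Big)^{\bt_r\bt_{r'}}
\prod_{\tau_r\tau_{r'}\ne1}\Big(1-\frac1{\tau_r\tau_{r'}}\Big)^{\bt_r\bt_{r'}/2}
\;\prod_{r=1}^R(1-1/\tau_r)^{\bt_r/2}(1+1/\tau_r)^{-\bt_r/2},
\]
where the first two products run over ordered pairs in $\cR$. The terms with
$r=r'$ and the last product complete the third line of (\ref{EM}). The pair
$\{+,-\}$ gives $2^{3\bt_+\bt_-}$, the pairs $\{\pm,r\}$ complete the fourth
line, and the pairs in $\{1,\dots,R\}$ give the fifth.
\end{proof}

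We close with two remarks. If $\ka$ and all $\ka_r$ are taken to be zero, the
terms containing $J$ disappear, and the same argument proves the Toeplitz
formula of \cite{B79,Bo} for arbitrary distinct jumps with $|\Re\bt_r|<1/2$.
The proof also shows where the condition $\theta_r+\theta_s\ne0$ comes from.
The flip $J$ maps the arc at $\tau$ onto the arc at $1/\tau$, so Lemma
\ref{l.arcs} cannot separate jumps at conjugate points. We make no claim about
that case.

\end{document}
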